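\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal boundary regularity]{Optimal boundary regularity for Hessian equations in weakly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal global H\"older exponent of the solution to $\sigma_2(D^2u)=1$ with zero boundary values in every smooth bounded mean convex domain. The exponent is an explicit function of a weighted eigenvalue of the minimal part of the boundary. It always exceeds $1/2$, and it is at least $2/3$ exactly when the minimal part is stable. We prove the corresponding formula for $\sigma_k$, $k\geq 3$, under a nondegeneracy condition on the boundary. In arbitrary bounded convex domains we show that the solution for $k=2$ is log-Lipschitz at the boundary, and we compute the sharp constant.
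\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the regularity up to the boundary of $k$-convex solutions to
\begin{equation}\label{DP}
\sigma_k(D^2u)=1 \ \text{ in } \Omega\subset\mathbb{R}^n, \qquad u=0 \ \text{ on } \partial\Omega,
\end{equation}
where $2\leq k\leq n$. We treat the borderline case in which $\Omega$ is $(k-1)$-convex but not strictly so.

Let $\Omega$ be a bounded domain with $C^\infty$ boundary $\Sigma$. Let $S$ be the shape operator of $\Sigma$, with the sign that makes it positive for a ball, and put
$$h:=\sigma_{k-1}(S),\qquad T:=D\sigma_{k-1}(S),\qquad V:=\tr(TS^2),\qquad Z:=\{h=0\}.$$
We assume that
\begin{equation}\label{Hyp}
\sigma_1(S),\dots,\sigma_{k-1}(S)\geq 0 \quad\text{and}\quad T>0 \quad\text{ on } \Sigma.
\end{equation}
When $k=2$ we have $T=I$, $V=|S|^2$, and $h$ is the mean curvature. In that case (\ref{Hyp}) just says that $\Omega$ is mean convex, and $Z$ is the minimal part of the boundary. Define
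\begin{equation}\label{Lambda}
\Lambda:=\inf\left\{\frac{\int_\Sigma \langle T\nabla\varphi,\nabla\varphi\rangle}{\int_\Sigma V\varphi^2}:\ \varphi\in H^1(\Sigma),\ \varphi=0 \text{ a.e.\ on } \Sigma\setminus Z,\ \int_\Sigma V\varphi^2>0\right\},
\end{equation}
with $\inf\emptyset=\infty$. We will see that $\Lambda>0$. The function
$$m(\alpha):=\frac{\alpha\,(\alpha-1+1/k)}{(1-\alpha)^2}$$
increases from $0$ to $\infty$ on $[1-1/k,\,1)$. We let $\alpha_*\in(1-1/k,\,1]$ be the solution of
$$m(\alpha_*)=\Lambda,$$
so that $\alpha_*=1$ when $\Lambda=\infty$. Finally, we write $d:=\dist(\cdot,\partial\Omega)$ and
$$M(t):=\max\{|u(x)|:\ d(x)=t\}.$$
Our main theorem identifies $\alpha_*$ as the optimal exponent.

\begin{thm}\label{Main}
Let $\Omega$ be a smooth bounded domain that satisfies (\ref{Hyp}). Then (\ref{DP}) has a unique viscosity solution $u\in C(\overline\Omega)$, and
\begin{equation}\label{Rate}
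\lim_{t\to0^+}\frac{\log M(t)}{\log t}=\alpha_*.
\end{equation}
Moreover, $u\in C^{\alpha}(\overline\Omega)$ for all $\alpha<\alpha_*$, and $u\notin C^{\alpha}(\overline\Omega)$ for all $\alpha\in(\alpha_*,1]$.
\end{thm}

\noindent No regularity is assumed of the closed set $Z$. Every value in $(1-1/k,\,1]$ occurs as $\alpha_*$ for a domain of revolution in $\mathbb{R}^{k+1}$ (see Proposition \ref{Examples}).

The operator $\mathrm{div}(T\nabla\,\cdot\,)+V$ is the Jacobi operator of the equation $\sigma_{k-1}(S)=0$ (\cite{R}), so the inequality $\Lambda\geq1$ says that $Z$ is stable. Since $m(k/(k+1))=1$, the optimal exponent is at least $k/(k+1)$ if and only if $Z$ is stable. In particular, in any smooth mean convex domain the solution for $k=2$ is better than $C^{1/2}$, and it lies in $C^\alpha$ for all $\alpha<2/3$ exactly when the minimal part of the boundary is stable. At the other extreme, $\alpha_*=1$ whenever $Z$ has measure zero, for instance when $\Sigma$ is analytic.

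For $k=2$ and smooth convex domains, $V$ vanishes on $Z$, and thus $\alpha_*=1$. Here we can find the exact rate, with no smoothness assumption. For an $(n-1)$-dimensional face $F$ of a convex domain, let $\mu(F)$ be the first Dirichlet eigenvalue of the Laplacian on the relative interior of $F$.

\begin{thm}\label{Convex}
Let $k=2$, and let $\Omega\subset\mathbb{R}^n$ be any bounded convex domain. Then (\ref{DP}) has a unique viscosity solution $u\in C(\overline\Omega)$, and
$$\lim_{t\to0^+}\frac{M(t)}{t\log(1/t)}=b_*:=\sup_F\ \mu(F)^{-1/2}.$$
The supremum runs over the $(n-1)$-dimensional faces of $\overline\Omega$, and it is $0$ if there are none.
\end{thm}

\noindent For the unit cube, $b_*=1/(\pi\sqrt{n-1})$. For the Monge--Amp\`ere equation in the plane, $b_*=\ell/\pi$, where $\ell$ is the length of the longest segment in $\partial\Omega$.

Caffarelli, Nirenberg and Spruck \cite{CNS} showed that (\ref{DP}) has a solution in $C^\infty(\overline\Omega)$ if and only if $\Omega$ is strictly $(k-1)$-convex, that is, $Z=\emptyset$. Strict $(k-1)$-convexity is also assumed in the recent global $W^{2,p}$ and $C^{2,\alpha}$ theory of Lyu \cite{Ly}. Without it, Gehring \cite{G} obtained continuous weak solutions for $k>n/2$ in domains with a bounded $k$-convex exhaustion function. He also announced that the $C^2$ domains of this type are exactly the weakly $(k-1)$-convex ones. Sharp regularity results in the weakly convex case are available for the Monge--Amp\`ere equation. Caffarelli \cite{C} proved a global $C^{2/n}$ estimate for $n\geq3$, and Le \cite{Le} proved a log-Lipschitz estimate for $n=2$ and showed that its order is optimal. To our knowledge, the optimal exponent had not been determined for $2\leq k<n$, and the constant in Theorem \ref{Convex} is new even for $n=2$.

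The obstruction to Lipschitz regularity is that a solution cannot be too flat along a hypersurface. For hyperplanes this was shown by Mooney \cite{M}, who compared subsolutions with a paraboloid in a thin cylinder to prove that convex solutions of $\sigma_2(D^2u)\geq1$ are strictly $2$-convex. Our lower bounds also come from comparison in a thin region. In place of a paraboloid we use barriers for which the equation becomes, to leading order, a \emph{linear} eigenvalue problem on the boundary. The ansatz $-d^\alpha\psi$ is that of Diederich and Forn{\ae}ss \cite{DF} for plurisubharmonic exhaustion functions. Our lower bound holds for every negative $k$-convex function, so $\alpha_*$ is the real counterpart of their index. For that index, Liu \cite{Li} found a characterization by a differential inequality on the boundary.

\begin{rem}\label{Flat}
When $k\geq3$, the condition $T>0$ in (\ref{Hyp}) says that $S$ has rank at least $k-1$ (see \cite{HL}). It cannot be dropped. Suppose that $\Omega$ contains the cylinder $\{|y|<r,\ 0<t<s\}$, whose base lies in $\partial\Omega$. As in \cite{M}, compare a solution $u$ with the paraboloid
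$$c\,s^{2/k}\left(|y|^2/r^2+(2t/s-1)^2-1\right).$$
It is nonnegative on the boundary of the cylinder, and its $k$-Hessian is less than $1$ for $c$ small, uniformly as $s\to0$. Hence $u(0,s/2)\leq-cs^{2/k}$, although $V=0$ on the flat piece. We do not determine the exponent for $k\geq3$ when $T$ degenerates. We also leave open whether $u\in C^{\alpha_*}(\overline\Omega)$ in Theorem \ref{Main}.
\end{rem}

Section \ref{Preliminaries} collects standard facts and computes the $k$-Hessian of our barriers. Theorem \ref{Main} is proved in Section \ref{ProofMain}, which ends with the examples. Theorem \ref{Convex} is proved in Section \ref{ProofConvex}.

\section{Preliminaries}\label{Preliminaries}
We begin with some algebra (see \cite{CNS}, \cite{W}). Let $\Gamma_j$ be the open convex cone of symmetric matrices on which $\sigma_1,\dots,\sigma_j$ are positive. Its closure is the set where they are nonnegative, and $\Gamma_j=\overline{\Gamma_j}\cap\{\sigma_j>0\}$. Put $T_{j-1}:=D\sigma_j$ and $T_{-1}:=0$. For a symmetric matrix $W$ of size $n-1$ we have
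\begin{equation}\label{Traces}
\tr T_{j-1}(W)=(n-j)\sigma_{j-1}(W),\quad \tr\left(T_{j-1}(W)W^2\right)=\left(\sigma_1\sigma_j-(j+1)\sigma_{j+1}\right)(W).
\end{equation}
Diagonalizing $W$ and expanding the principal minors gives
\begin{equation}\label{Block}
\sigma_j\begin{pmatrix}W&\xi\\ \xi^T&a\end{pmatrix}=a\,\sigma_{j-1}(W)+\sigma_j(W)-\langle T_{j-2}(W)\xi,\xi\rangle.
\end{equation}

We next fix the notion of solution. Let $\mathcal F:=\{A\in\Gamma_k:\ \sigma_k(A)\geq1\}$. A continuous function is a \emph{subsolution} if every $C^2$ function touching it from above has Hessian in $\mathcal F$ at the contact point. It is \emph{$k$-convex} if the same holds with $\overline{\Gamma_k}$ in place of $\mathcal F$. It is a \emph{supersolution} if no $C^2$ function touching it from below has Hessian in the interior of $\mathcal F$ at the contact point. A viscosity solution is both a subsolution and a supersolution. A supremum of subsolutions, if continuous, is a subsolution. We use the comparison principle from \cite{HaL} and Perron's method, Theorem 4.1 in \cite{CIL}, in the following form.

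\begin{thm}\label{Perron}
Let $U\subset\mathbb{R}^n$ be open and bounded.
\begin{enumerate}
\item If $v,w\in C(\overline U)$ are a subsolution and a supersolution in $U$, respectively, then $v-w$ attains its maximum on $\partial U$.
\item If a subsolution $v\in C(\overline U)$ vanishes on $\partial U$, then there is a unique viscosity solution $u\in C(\overline U)$ that vanishes on $\partial U$, and $v\leq u\leq0$.
\end{enumerate}
\end{thm}

\noindent The solution $u$ is subharmonic and not identically zero, so it is negative in $U$ if $U$ is connected. Throughout the paper $q$ denotes a fixed convex paraboloid with $\sigma_k(D^2q)=1$ and $q<0$ on $\overline\Omega$.

For the rest of this section we assume (\ref{Hyp}). Each component of $\Sigma$ has a point where $S$ is definite. On the outer component we can take $S>0$ there, and on any other component we can take $S<0$. Since $\tr S\geq0$, it follows that $\Sigma$ is connected and that $\Sigma\setminus Z$ is a nonempty open set. The Poincar\'e inequality then gives $\Lambda>0$. By (\ref{Traces}) we have $\sigma_{k-2}(S)>0$, and therefore
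\begin{equation}\label{Lower}
\sigma_j(S)>0\ \text{ for } 0\leq j\leq k-2,\qquad \sigma_k(S)=\frac{\sigma_1(S)\,h-V}{k}.
\end{equation}
The tensor $T$ is divergence free by the Codazzi equations (\cite{R}). Thus
$$L\varphi:=\tr(T\nabla^2\varphi)=\mathrm{div}(T\nabla\varphi)$$
is a self-adjoint, uniformly elliptic operator on $\Sigma$.

Near $\Sigma$ we use the coordinates $x=y+t\nu(y)$, where $y\in\Sigma$, $t=d(x)$, and $\nu$ is the inner unit normal. The following computation is behind both halves of Theorem \ref{Main}.

\begin{lem}\label{Barrier}
Let $\alpha\in(0,1)$ and $N\geq1$. Let $\varphi\in C^2(\Sigma)$ be positive, with $|\nabla\varphi|\leq N\varphi$ and $|\nabla^2\varphi|\leq N^2\varphi$. Put
$$w:=-t^\alpha\varphi^{1-\alpha}(y),\qquad P:=\alpha t^{\alpha-1}\varphi^{1-\alpha}(y).$$
If $tN^2$ is small, then
\begin{equation}\label{Top}
\sigma_k\left(\frac{D^2w}{P}\right)=\left(\frac{1-\alpha}{t}+\frac{\sigma_1(S)}{k}\right)h-\frac{(1-\alpha)^2}{\alpha}\left(\frac{L\varphi}{\varphi}+m(\alpha)V\right)+O(tN^4),
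\end{equation}
and for $1\leq j\leq k-1$,
\begin{equation}\label{Others}
\sigma_j\left(\frac{D^2w}{P}\right)=\frac{1-\alpha}{t}\,\sigma_{j-1}(S)+O(N^2).
\end{equation}
The smallness and the implied constants depend only on $\Omega$, $k$ and $\alpha$.
\end{lem}

\begin{proof}
Let $\psi:=\varphi^{1-\alpha}$, extended to be constant along normal lines. Then
$$\frac{D^2w}{P}=\frac{1-\alpha}{t}\,\nu\otimes\nu-\frac{\nu\otimes D\psi+D\psi\otimes\nu}{\psi}-D^2t-\frac t\alpha\,\frac{D^2\psi}{\psi}.$$
We split $\mathbb{R}^n=T_y\Sigma\oplus\mathbb{R}\nu$. The matrix $-D^2t$ is tangential and equals $S(I-tS)^{-1}$, and $D\psi=(I-tS)^{-1}\nabla\psi$. The tangential block of $D^2\psi$ is $\nabla^2\psi+O(tN^2\psi)$, its mixed entries are $O(N\psi)$, and its normal entry vanishes. With $f:=\log\varphi$ we have
$$\frac{\nabla\psi}{\psi}=(1-\alpha)\nabla f,\qquad \frac{\nabla^2\psi}{\psi}=(1-\alpha)\frac{\nabla^2\varphi}{\varphi}-\alpha(1-\alpha)\nabla f\otimes\nabla f.$$
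Hence $D^2w/P$ has the block form in (\ref{Block}), with
\begin{gather*}
a=\frac{1-\alpha}{t},\qquad \xi=-(1-\alpha)\nabla f+O(tN),\\
W=S+t\left(S^2-\frac{1-\alpha}{\alpha}\frac{\nabla^2\varphi}{\varphi}+(1-\alpha)\nabla f\otimes\nabla f\right)+O(t^2N^2).
\end{gather*}
This gives (\ref{Others}). For $j=k$, the three terms in (\ref{Block}) are, up to errors $O(tN^4)$,
\begin{align*}
a\,\sigma_{k-1}(W)&=\frac{1-\alpha}{t}h+(1-\alpha)V-\frac{(1-\alpha)^2}{\alpha}\frac{L\varphi}{\varphi}+(1-\alpha)^2\langle T\nabla f,\nabla f\rangle,\\
\sigma_k(W)&=\frac{\sigma_1(S)\,h-V}{k},\\
-\langle T_{k-2}(W)\xi,\xi\rangle&=-(1-\alpha)^2\langle T\nabla f,\nabla f\rangle.
\end{align*}
The gradient terms cancel. Since $1-\alpha-1/k=-m(\alpha)(1-\alpha)^2/\alpha$, the sum is (\ref{Top}).
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}
We construct a subsolution for each exponent below $\alpha_*$, and then we rule out the exponents above $\alpha_*$. We assume (\ref{Hyp}) in the next two propositions.

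\begin{prop}\label{Sub}
For each $\alpha\in(1-1/k,\,\alpha_*)$ there is a subsolution $v\in C(\overline\Omega)$ with $-Cd^\alpha\leq v\leq0$.
\end{prop}

\begin{proof}
Let $m:=m(\alpha)$, so that $0<m<\Lambda$. We claim that the first eigenvalue of
$$-L-mV+Kh$$
on $\Sigma$ is positive for some $K>0$. If not, then for each $K$ there is $\varphi_K$ with $\|\varphi_K\|_{L^2}=1$ and
$$\int_\Sigma\langle T\nabla\varphi_K,\nabla\varphi_K\rangle+K\int_\Sigma h\varphi_K^2\leq m\int_\Sigma V\varphi_K^2.$$
The right side is bounded. Along a sequence $K\to\infty$, the functions $\varphi_K$ thus converge weakly in $H^1$ and strongly in $L^2$ to some $\varphi_\infty\neq0$. The limit vanishes a.e.\ outside $Z$, so it is not constant, and
$$0<\int_\Sigma\langle T\nabla\varphi_\infty,\nabla\varphi_\infty\rangle\leq m\int_\Sigma V\varphi_\infty^2.$$
This contradicts $m<\Lambda$ and proves the claim.

Fix such a $K$. Let $\lambda>0$ be the first eigenvalue, and let $\varphi$ be a positive first eigenfunction, which is smooth. Then $L\varphi/\varphi+mV=Kh-\lambda$. For $w=-t^\alpha\varphi^{1-\alpha}$, Lemma \ref{Barrier} gives
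$$\sigma_k\left(\frac{D^2w}{P}\right)\geq\left(\frac{1-\alpha}{t}-CK\right)h+\frac{(1-\alpha)^2}{\alpha}\lambda-Ct\geq c>0$$
in a collar $\{0<t\leq s\}$ with $s$ small. By (\ref{Lower}) and (\ref{Others}) we can also arrange that $D^2w\in\Gamma_k$ there. Note that $P$ is bounded below by a positive constant. For $A$ large, $Aw$ is therefore a subsolution in the collar, and $Aw<q$ on $\{t=s\}$. The function equal to $\max\{Aw,q\}$ in the collar and to $q$ elsewhere has the required properties.
\end{proof}

In the converse direction the difficulty is that $Z$ may have empty interior even when $\Lambda$ is finite. The barrier must then extend into $\{h>0\}$, where the term $h/t$ in (\ref{Top}) has the wrong sign. We handle this by concentrating the barrier near the points where $h$ vanishes to infinite order.

\begin{prop}\label{Super}
Let $u\in C(\overline\Omega)$ be $k$-convex and negative in $\Omega$, and vanish on $\partial\Omega$. Then
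$$\limsup_{t\to0^+}\frac{\log M(t)}{\log t}\leq\alpha_*.$$
\end{prop}

\begin{proof}
Since $u$ is subharmonic, the Hopf lemma gives $c_0\in(0,1)$ such that
\begin{equation}\label{Hopf}
u\leq-c_0t\quad\text{ near }\Sigma.
\end{equation}
This settles the case $\alpha_*=1$. Otherwise, fix $\beta\in(\alpha_*,1)$ and let $m:=m(\beta)>\Lambda$. By (\ref{Lambda}) there is $\varphi_0\in H^1(\Sigma)$, vanishing a.e.\ outside $Z$, with $\|\varphi_0\|_{L^2}=1$ and
$$\int_\Sigma\left(\langle T\nabla\varphi_0,\nabla\varphi_0\rangle-mV\varphi_0^2\right)=:-\lambda<0.$$

\medskip
\noindent{\bf Step 1: A concentrated eigenfunction.}
Let $Z_\infty$ be the closed set of points at which $h$ vanishes to infinite order. The differential of a smooth function vanishes a.e.\ on its zero set. Applying this to $h$ and its derivatives in local charts shows that $Z\setminus Z_\infty$ has measure zero. In particular, $Z_\infty\neq\emptyset$. Let $\rho$ be the Euclidean distance to $Z_\infty$. By Taylor's theorem,
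\begin{equation}\label{Vanish}
h\leq C_j\rho^j\quad\text{ for every } j.
\end{equation}

For $K$ large, let $\lambda_K$ be the first eigenvalue of $-L-mV+K\rho$ on $\Sigma$. Let $\varphi$ be the positive first eigenfunction with $\max\varphi=1$. Since $\rho\varphi_0=0$ a.e., testing with $\varphi_0$ gives $-m\max V\leq\lambda_K\leq-\lambda$. Hence
\begin{equation}\label{Eigen}
\frac{L\varphi}{\varphi}+mV=K\rho-\lambda_K\geq\lambda.
\end{equation}
The potential has Lipschitz norm at most $CK$, so $\varphi\in C^2(\Sigma)$. The Harnack inequality and the Schauder estimates (\cite{GT}) in balls of radius $K^{-1/2}$ give
\begin{equation}\label{Derivs}
|\nabla\varphi|\leq CK^{1/2}\varphi,\qquad|\nabla^2\varphi|\leq CK\varphi,
\end{equation}
with $C$ independent of $K$.

We claim that
\begin{equation}\label{Decay}
\varphi\leq\exp\left(-cK^{1/8}\right)\quad\text{ on }\{\rho\geq K^{-1/4}\}.
\end{equation}
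Let $r:=K^{-1/4}$ and $\rho(y_0)\geq r$, and set $U:=\Sigma\cap B_{r/2}(y_0)$. In $U$ we have $\rho\geq r/2$, so (\ref{Eigen}) gives $L\varphi\geq\frac14K^{3/4}\varphi$ for $K$ large. The function
$$g(y):=\exp\left(a\left(|y-y_0|^2-r^2/4\right)\right),\qquad a:=c_1K^{5/8},$$
satisfies $Lg\leq C(a+a^2r^2)g\leq\frac14K^{3/4}g$ in $U$, if $c_1$ is small. On $\partial U$ we have $g=1\geq\varphi$. By the maximum principle $\varphi(y_0)\leq g(y_0)=\exp(-c_1K^{1/8}/4)$, which is (\ref{Decay}).

\medskip
\noindent{\bf Step 2: Comparison in a thin collar.}
Fix $J>1$. For $s$ small, take $K:=s^{-1/4}$ in Step 1, and let
$$w:=-c_0s^{1-\beta}\,t^\beta\varphi^{1-\beta}(y).$$
We claim that
\begin{equation}\label{Compare}
u\leq w+s^{J+1}\quad\text{ in }\{0\leq t\leq s\}.
\end{equation}
By (\ref{Hopf}) we have $u\leq w$ on $\{t=0\}\cup\{t=s\}$. If (\ref{Compare}) fails, then $u-w$ has an interior maximum, at which $-w>s^{J+1}$ because $u\leq0$. At that point
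$$t\geq s^{(J+1)/\beta}\qquad\text{and}\qquad\varphi\geq s^{(J+1)/(1-\beta)}.$$
For $s$ small, the second inequality and (\ref{Decay}) force $\rho<K^{-1/4}=s^{1/16}$. The first inequality and (\ref{Vanish}), with $j$ large depending on $J$ and $\beta$, then give $h/t\leq s$.

By (\ref{Derivs}), Lemma \ref{Barrier} applies with $N=CK^{1/2}$, and $tN^4\leq Cs^{1/2}$. Using (\ref{Top}) and (\ref{Eigen}), we find that at the maximum point $\sigma_k(D^2w)$ is a positive multiple of a number that is at most
$$Cs-\frac{(1-\beta)^2}{\beta}\lambda+Cs^{1/2}.$$
This is negative for $s$ small, which contradicts the $k$-convexity of $u$. Thus (\ref{Compare}) holds.

Now evaluate (\ref{Compare}) at height $t=s^J$ over a point where $\varphi=1$. For all small $t$ we get
$$M(t)\geq c_0s^{1-\beta+J\beta}-s^{J+1}\geq\frac{c_0}{2}\,t^{\beta+(1-\beta)/J}.$$
The upper limit in the proposition is therefore at most $\beta+(1-\beta)/J$. Letting $J\to\infty$ and $\beta\to\alpha_*$ finishes the proof.
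\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}:}]
By Proposition \ref{Sub} and Theorem \ref{Perron}, there is a unique solution $u$, and $|u|\leq C_\alpha d^\alpha$ for every $\alpha<\alpha_*$. Together with Proposition \ref{Super}, this proves (\ref{Rate}). It also follows that $u\notin C^\alpha(\overline\Omega)$ for $\alpha>\alpha_*$.

Let $\alpha<\alpha_*$ and $z\in\mathbb{R}^n$. Both $u$ and $u(\cdot+z)$ are solutions in $U:=\Omega\cap(\Omega-z)$. If $x\in\partial U$, then one of the points $x$, $x+z$ lies on $\partial\Omega$, and the other is within distance $|z|$ of it. Hence $|u(x+z)-u(x)|\leq C_\alpha|z|^\alpha$ on $\partial U$. By comparison the same bound holds in $U$, so $u\in C^\alpha(\overline\Omega)$.
\end{proof}

We end the section with explicit examples. For $k=2$ they are two balls joined by a catenoidal neck. Let $\lambda_1(\theta_0)$ denote the first Dirichlet eigenvalue of the band of latitudes $|\theta|<\theta_0$ in the unit sphere $\mathbb{S}^k$. As $\theta_0$ runs from $0$ to $\pi/2$, it decreases continuously from $\infty$ to $0$, because the poles have zero capacity.

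\begin{prop}\label{Examples}
For each $\theta_0\in(0,\pi/2)$ there is a smooth bounded domain of revolution in $\mathbb{R}^{k+1}$ that satisfies (\ref{Hyp}) and has $\Lambda=\lambda_1(\theta_0)/k$. These domains and the ball realize every value of $\alpha_*$ in $(1-1/k,\,1]$.
\end{prop}

\begin{proof}
Let $\chi\geq0$ be a smooth even function that vanishes exactly on $[-a,a]$ and equals $k$ for $|z|\geq a+\epsilon$. Let $r(z)$ solve
$$rr''=\frac{1-\chi(z)}{k-1}\left(1+r'^2\right),\qquad r(0)=1,\quad r'(0)=0.$$
On $[-a,a]$ we have $1+r'^2=r^{2/(k-1)}$. Thus the solution exists there for any $a>0$, and the angle $\theta:=\arctan r'$ at $z=a$ can be made equal to any $\theta_0\in(0,\pi/2)$. For $\epsilon$ small the solution stays positive up to $|z|=a+\epsilon$. Beyond that point $(r^2)''=-2$, so its graph is a circular arc centered on the axis. Hence $\Omega:=\{(x',z):\ |x'|<r(z)\}$ is smooth and bounded.

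The principal curvatures are $\kappa:=\cos\theta/r$, with multiplicity $k-1$, and $-(1-\chi)\kappa/(k-1)$. It follows that $h=\chi\kappa^{k-1}$ and that $\sigma_j(S)>0$ for $j<k-1$. The eigenvalue of $T$ along meridians is $(k-1)\kappa^{k-2}$, and its other eigenvalues are at least $\kappa^{k-2}/(k-1)$. So (\ref{Hyp}) holds and $Z=\{|z|\leq a\}$.

On $Z$ we have $V=k\kappa^k/(k-1)$, and arclength along meridians is $(k-1)\,d\theta/\kappa$. Discarding derivatives along the parallels can only decrease the quotient in (\ref{Lambda}), so it suffices to consider functions of $\theta$. For these the quotient is
$$\frac{\int_{-\theta_0}^{\theta_0}\varphi'(\theta)^2\cos^{k-1}\theta\,d\theta}{k\int_{-\theta_0}^{\theta_0}\varphi(\theta)^2\cos^{k-1}\theta\,d\theta},\qquad\varphi(\pm\theta_0)=0.$$
Its infimum is $\lambda_1(\theta_0)/k$.
\end{proof}

\section{Proof of Theorem \ref{Convex}}\label{ProofConvex}
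Here $k=2$, and $(y,t)\in\mathbb{R}^{n-1}\times\mathbb{R}$ are Euclidean coordinates in which $\{t=0\}$ is a supporting hyperplane and $\Omega\subset\{t>0\}$. For a positive function $\varphi(y)$ and constants $b>0$ and $A$, consider
\begin{equation}\label{LogBarrier}
w:=-bt\left(\log\varphi(y)+A-\log t\right).
\end{equation}
With $f:=\log\varphi$, the blocks of $D^2w$ are $W=-bt\nabla^2f$, $\xi=-b\nabla f$ and $a=b/t$. By (\ref{Block}),
\begin{equation}\label{LogFormula}
\sigma_1(D^2w)=b\left(\frac1t-t\Delta f\right),\qquad\sigma_2(D^2w)=b^2\left(-\frac{\Delta\varphi}{\varphi}+t^2\sigma_2(\nabla^2f)\right).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{Convex}:}]
We first prove existence and the upper bound. Fix $b>b'>b_*$. For a unit vector $e$, let $H_e$ be the supporting hyperplane with outer normal $e$. Let $t_e$ be the distance to $H_e$, and let $F_e:=H_e\cap\overline\Omega$.

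We claim that there are $s_0,C>0$ with the following property. For every $e$ there is a smooth function $\varphi_e$, defined near the projection to $H_e$ of the cap $\overline\Omega\cap\{t_e\leq s_0\}$, such that on this projection
$$\varphi_e\geq1,\qquad-\Delta\varphi_e\geq(b')^{-2}\varphi_e,\qquad\|\log\varphi_e\|_{C^2}\leq C.$$
Indeed, for fixed $e_0$ the set $F_{e_0}$ has a bounded convex open neighborhood in $H_{e_0}$ whose first Dirichlet eigenvalue is at least $(b')^{-2}$. We take a slight dilation if $F_{e_0}$ has dimension $n-1$, and a thin neighborhood otherwise. A multiple of the first eigenfunction has the stated properties on a compact neighborhood of $F_{e_0}$. If $e$ is close to $e_0$ and $s_0$ is small, then the cap lies in an arbitrarily small neighborhood of $F_{e_0}$. We can thus move the same function to $H_e$ by a rigid motion close to the identity. The claim follows by compactness of the unit sphere.

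Let $w_e$ be given by (\ref{LogBarrier}) with $\varphi=\varphi_e$ and $t=t_e$. By (\ref{LogFormula}) there is $s\leq\min\{s_0,1\}$, independent of $e$ and $A$, such that $w_e$ is a subsolution in $\Omega\cap\{t_e<s\}$. Choose $A$ with $bsA>\max_{\overline\Omega}|q|$. Then $w_e\leq0$ in $\overline\Omega\cap\{t_e\leq s\}$, and $w_e<q$ where $t_e=s$. Let $v_e$ equal $\max\{w_e,q\}$ where $t_e\leq s$, and $q$ elsewhere. The $v_e$ are equicontinuous nonpositive subsolutions, so $v:=\sup_ev_e$ is a continuous nonpositive subsolution. For each $x\in\overline\Omega$ there is $e$ with $t_e(x)=d(x)$. Therefore
$$v\geq-bd\left(\log(1/d)+C\right)\quad\text{ in }\{d<s\},$$
and $v$ vanishes on $\partial\Omega$. Theorem \ref{Perron} gives a unique solution $u$, with $v\leq u\leq0$. Since $b>b_*$ was arbitrary,
$$\limsup_{t\to0^+}\frac{M(t)}{t\log(1/t)}\leq b_*.$$

For the lower bound, let $F\subset\{t=0\}$ be an $(n-1)$-dimensional face, and let $0<b<\mu(F)^{-1/2}$. Choose a smooth domain $D$, compactly contained in the relative interior of $F$, whose first Dirichlet eigenvalue $\mu$ satisfies $b^2\mu<1$. Let $\zeta>0$ be the first eigenfunction of $D$, with $\max\zeta=1$. For $\delta>0$ put $\varphi:=\zeta e^{-\delta/\zeta}$. Then
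$$-\frac{\Delta\varphi}{\varphi}=\mu+\frac{\mu\delta}{\zeta}-\frac{\delta^2|\nabla\zeta|^2}{\zeta^4}.$$
Where $\zeta\geq\sqrt\delta$, this is at most $\mu(1+\sqrt\delta)$. Where $\zeta<\sqrt\delta$ and $\delta$ is small, the Hopf lemma gives $|\nabla\zeta|\geq c$. There the last term dominates the middle one, so the same bound holds. Fix $\delta$ so small that, in addition, $b^2\mu(1+\sqrt\delta)<1$. Since $\varphi\leq e^{-\delta/\zeta}$, we also have
$$|\sigma_2(\nabla^2\log\varphi)|\leq C\zeta^{-6}\leq C'/\varphi.$$

For $s$ small, the thin region
$$G:=\{(y,t):\ y\in D,\ 0<t<s\varphi(y)\}$$
is contained in $\Omega$. The function $w:=-bt\log(s\varphi/t)$ is continuous on $\overline G$ and vanishes on $\partial G$. By (\ref{LogFormula}),
$$\sigma_2(D^2w)\leq b^2\left(\mu(1+\sqrt\delta)+C's^2\right)<1\quad\text{ in }G,$$
provided $s$ is small. Hence $u-w$ has no interior maximum, and $u\leq w$ in $G$. Fix $y_0\in D$. For $t$ small we have $d(y_0,t)=t$, and thus
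$$M(t)\geq-w(y_0,t)\geq bt\left(\log(1/t)-C\right).$$
Letting $b\to\mu(F)^{-1/2}$ and taking the supremum over $F$ completes the proof.
\end{proof}

\end{document}
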